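# Canonical rational equivalences for all operations of intersection theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kresch showed that intersections with two principal divisors commute up to a canonical rational equivalence. We prove that every bivariant Chow class can be defined on cycles and rational equivalences, and that every identity between such classes holds by a canonical rational equivalence. The base may be any smooth scheme over a field, or any scheme of finite type in characteristic zero. We also compute the homology of the complex of all natural operations on Rost's cycle complexes. This gives uniqueness and all higher coherences for Kresch's equivalence. Finally, we extend his equivariance theorem to any number of singular subschemes of a singular scheme.

## 1. Introduction

Schemes are separated and of finite type over a field $k$. Flat and smooth morphisms have constant relative dimension. Coefficients are integral.

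### Previous results

Let $x,y$ be nonzero regular functions on a variety $V$, and let $\delta_x,\delta_y$ denote intersection of cycles with their divisors. Kresch [Kr, Cor. 1.10] proved
$$\delta_x\delta_y[V]-\delta_y\delta_x[V]=\partial\omega,\qquad \omega=\sum_P \nu_*\bigl(y^{\operatorname{ord}_Px}/x^{\operatorname{ord}_Py}\bigr)\big|_P .\tag{1}$$
Here $\nu$ is the normalization, and $P$ runs over its prime divisors on which both functions vanish. Since $\omega$ commutes with smooth pullback, it extends to stacks and yields Vistoli's rational equivalence [Vi] between double normal cones. When the ambient scheme and one of the two subschemes are smooth, this equivalence is invariant under the tangent bundle of that subscheme [Kr, §3].

Roberts and Spiroff [RS] proved (1) algebraically for a wide class of Noetherian rings. The "key formula" of [St] treats line bundles with meromorphic sections. Rost [Ro] constructed Gysin maps on cycle complexes, with homotopies for their functoriality. Ivorra [Iv] lifted the intersection product to an $A_\infty$-structure. Déglise, Feld and Jin [DFJ] recently obtained homotopy coherent functoriality of Gysin maps from higher deformation spaces.

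These works construct equivalences or homotopies for particular identities. We classify all natural operations, and so treat all identities at once.

### Definitions

Rost's complex of a scheme $X$ is
$$C(X)=\bigoplus_{d,r}C_{d,r}(X),\qquad C_{d,r}(X)=\bigoplus_{\dim\overline{\{x\}}=d}K^M_r(k(x)),$$
with differential $\partial$ of bidegree $(-1,-1)$. The group of cycles is $Z_d(X)=C_{d,0}(X)$, and the group of rational equivalences is $W_d(X)=C_{d+1,1}(X)$.

Fix a morphism $T\to S$. For an $S$-scheme $X$, put $X_T=X\times_ST$. A family of homomorphisms $\theta_X$ from chains on $X$ to chains on $X_T$, indexed by all $S$-schemes, is **natural** if:

* **(N1)** it commutes with pushforward along proper $S$-morphisms;
* **(N2)** it commutes with pullback along flat $S$-morphisms;
* **(N3)** $\theta_{X\times Y}(\alpha\times\beta)=\theta_X(\alpha)\times\beta$ for every $k$-scheme $Y$, whenever both sides are defined.

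A **Kresch operation** of degree $a$ is a natural family of maps
$$Z_d(X)\to Z_{d+a}(X_T),\qquad W_d(X)\to W_{d+a}(X_T)$$
commuting with $\partial$. This is the kind of operation proposed in the introduction of [Kr], with stronger naturality requirements.

A **canonical rational equivalence** between $\theta$ and $\theta'$ is a natural family $h:Z_d(X)\to W_{d+a}(X_T)$ with $\partial h(\alpha)=\theta\alpha-\theta'\alpha$ for all cycles $\alpha$. If one exists, we write $\theta\approx\theta'$.

An **operation** of bidegree $(a,b)\in\mathbb Z^2$ is a natural family $C_{d,r}(X)\to C_{d+a,r+b}(X_T)$, defined for all $d,r$. Operations form a bigraded complex $\operatorname{Op}(T/S)$, with differential
$$D\theta=\partial\theta-(-1)^b\theta\partial .$$
An operation is **closed** if $D\theta=0$. If $\theta-\theta'=Dh$, we call $h$ a **homotopy** and write $\theta\sim\theta'$. Closed operations with $b=0$ restrict to Kresch operations, and homotopies between them restrict to canonical rational equivalences.

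### New results

Let $A^*(T\to S)$ be the Fulton–MacPherson bivariant Chow group [F, Ch. 17].

**Theorem A.** *Suppose that $S$ is smooth or that $\operatorname{char}k=0$. For every $T\to S$, passing to Chow groups gives an isomorphism*
$$\{\text{Kresch operations of degree }a\}/\approx\ \xrightarrow{\ \cong\ }\ A^{-a}(T\to S).$$

The existence of a canonical equivalence in (1) is one instance of injectivity, with $S=\mathbb A^2$ and $T=\{0\}$. The theorem gives the same conclusion for every bivariant identity and every choice of representatives. Examples are functoriality of Gysin maps, the excess intersection formula and the Whitney formula. By smooth descent, as in [Kr, §2], all these operations and equivalences act on $Z_*$ and $W_*$ of Artin stacks locally of finite type over $S$.

We deduce Theorem A from a statement about the whole complex of operations, valid over every field.

**Theorem B.** *Let $g:S\to B$ be smooth of relative dimension $n$, and let $T\to S$ be arbitrary. Then*
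$$\Phi_g:\operatorname{Op}(T/S)\to\operatorname{Op}(T/B),\qquad\theta\mapsto\theta\circ g^*,$$
*is a surjective quasi-isomorphism of bidegree $(n,0)$. In particular, if $S$ is smooth over $k$, then*
$$\operatorname{Op}(T/S)\to C(T),\qquad\theta\mapsto\theta[S],$$
*is a surjective quasi-isomorphism.*

Corollary 4.1 deduces that $\omega$, with the signs of the tame symbol, is the only equivalence that comes from a homotopy. It also gives all higher coherences for any number of divisors. Theorem B further shows that, for smooth $S$, the complex $C(S)$ is quasi-isomorphic to the strictly associative dg ring $\operatorname{Op}(S/S)$. This ring is strictly contravariant in $S$ and acts on $C(X)$ for every $S$-scheme $X$.

For singular bases, let $\mathcal K^M_q$ be the cdh sheafification of $U\mapsto K^M_q(\mathcal O(U))$.

**Theorem C.** *If $\operatorname{char}k=0$, then for every scheme $S$,*
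$$H_{-p,\,q-p}\operatorname{Op}(S/S)\cong H^p(S_{\rm cdh},\mathcal K^M_q).$$
*More generally, if $T$ is closed in a smooth $S$-scheme $P$ of relative dimension $n$, then*
$$H_{n-p,\,q-p}\operatorname{Op}(T/S)\cong H^p_T(P_{\rm cdh},\mathcal K^M_q).$$

**Theorem D**, stated in §8, removes both smoothness hypotheses from Kresch's equivariance theorem. It allows any number of subschemes and also applies to the higher homotopies.

To my knowledge these four theorems are new. On Chow groups, the analogue of Theorem B is [F, Prop. 17.4.2], whose graph argument we adapt. Our use of envelopes follows Kimura [Ki]. We treat only Milnor $K$-theory coefficients over a field, and do not claim to recover [Ro], [Iv] or [DFJ] in their full generality. The characteristic zero hypothesis comes from resolution of singularities.

## 2. Basic operations

Residues are normalized by $\partial_v\{\pi,u_2,\dots,u_r\}=\{\bar u_2,\dots,\bar u_r\}$, where $\pi$ is a uniformizer and the $u_i$ are units. We use the following facts from [Ro, §§3, 4, 14].

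* Proper pushforward and flat pullback are functorial chain maps. They commute with each other in fibre squares.
* Left multiplication $\{u\}$ by a unit commutes with these maps and anticommutes with $\partial$.
* The external product is associative and compatible with pushforward, pullback and multiplication by units. For $\alpha\in C_{d,r}(X)$,
$$\partial(\alpha\times\beta)=\partial\alpha\times\beta+(-1)^r\alpha\times\partial\beta .$$

These facts show that $D\theta$ is natural when $\theta$ is. Operations can be composed, and $D(\theta'\theta)=(D\theta')\theta+(-1)^{b'}\theta'D\theta$. They can be base changed along $S'\to S$ by restricting to $S'$-schemes. Flat pullback is a closed operation.

For $L\subset X$ locally closed, $C(L)$ is a direct summand of the group $C(X)$. Write $e_L$ for the inclusion and $p_L$ for the projection. Pushforward, pullback and external products are defined point by point. They therefore commute with $e_L$ and $p_L$, when $L$ is replaced by its inverse image where appropriate.

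If $Z$ is closed with open complement $U$, then $e_Z$ and $p_U$ are chain maps. Hence a decomposition $T=Z\sqcup U$ gives an exact sequence of complexes, split in each bidegree:
$$0\to\operatorname{Op}(Z/S)\to\operatorname{Op}(T/S)\to\operatorname{Op}(U/S)\to0.\tag{2}$$

Now let $X=Z\sqcup U$ with $Z$ closed, and let $x$ be a unit on $U$. Put
$$\partial^U_Z=p_Z\,\partial\,e_U,\qquad \delta_x=\partial^U_Z\,\{x\}\,p_U:C(X)\to C(Z).$$
Both $\partial^U_Z$ and $\{x\}$ anticommute with $\partial$. So $\delta_x$ is a chain map, and it defines a closed element of $\operatorname{Op}_{-1,0}(Z/X)$.

When $x$ is a regular function on $X$, we take $Z$ to be its zero scheme. Then $\delta_x[V]=[\operatorname{div}(x|_V)]$ for a subvariety $V\not\subset Z$, and $\delta_x[V]=0$ for $V\subset Z$. This is Kresch's map on cycles.

Let $\pi:Y\times\mathbb A^1\to Y$ be the projection, $t$ the coordinate, and $c\in\mathcal O(Y)$. Identifying the graph of $c$ with $Y$, we have
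$$\delta_{\pm(t-c)}\,\pi^*=\mathrm{id}.\tag{3}$$
Indeed, over each point $y\in Y$, the function $\pm(t-c(y))$ is a uniformizer at a rational point of $\mathbb A^1_{k(y)}$.

## 3. Commuting a divisor with an arbitrary operation

**Lemma 3.1.** *Let $\theta\in\operatorname{Op}_{a,b}(T/S)$, and let $u$ be a unit on an $S$-scheme $X$. Then $\theta\{u\}=(-1)^b\{u\}\theta$.*

*Proof.* Let $\tau=\{t\}\in C_{1,1}(\mathbb G_m)$, and let $\phi$ be the $S$-automorphism $(x,t)\mapsto(x,u(x)t)$ of $X\times\mathbb G_m$. For every chain $\alpha$,
$$\phi^*(\alpha\times\tau)-\alpha\times\tau=(\alpha\cdot\{u\})\times[\mathbb G_m].$$
Apply $\theta$, use (N2) and (N3), and compare with the same identity for $\theta\alpha$. This gives
$$\theta(\alpha\cdot\{u\})\times[\mathbb G_m]=(\theta\alpha\cdot\{u\})\times[\mathbb G_m].$$
The map $K^M_*(F)\to K^M_*(F(t))$ is injective for every field $F$, so $\theta(\alpha\cdot\{u\})=\theta\alpha\cdot\{u\}$. Graded commutativity gives the claim. ∎

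For an $S$-scheme $X=Z\sqcup U$ and a unit $x$ on $U$, define
$$\theta^U_Z=p_{Z_T}\,\theta_X\,e_U,\qquad H_x(\theta)=(-1)^b\,\theta^U_Z\,\{x\}\,p_U:C(X)\to C(Z_T).$$
The formation of $H_x(\theta)$ commutes with proper pushforward, flat pullback and external products, the pair $(Z,x)$ being pulled back.

**Lemma 3.2.** *For every operation $\theta$,*
$$\theta\delta_x-\delta_x\theta=D\bigl(H_x(\theta)\bigr)+H_x(D\theta).\tag{4}$$
*For a Kresch operation $\theta$ and a cycle $\alpha$, we have $\theta\delta_x\alpha-\delta_x\theta\alpha=\partial H_x(\theta)\alpha$.*

*Proof.* By (N1) and (N2), $\theta_X$ is triangular for the decomposition $C(X)=C(Z)\oplus C(U)$, with diagonal entries $\theta_Z$ and $\theta_U$. The same holds for $\partial$. The off-diagonal entry of $D\theta$ is therefore
$$(D\theta)^U_Z=\partial\,\theta^U_Z+\partial^U_Z\,\theta_U-(-1)^b\bigl(\theta_Z\,\partial^U_Z+\theta^U_Z\,\partial\bigr).$$
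Compose on the right with $(-1)^b\{x\}p_U$. Using Lemma 3.1 and $\partial\{x\}=-\{x\}\partial$, we obtain
$$-H_x(D\theta)=\partial H_x(\theta)+\delta_x\theta-\theta\delta_x+(-1)^bH_x(\theta)\partial .$$
This is (4), because $H_x(\theta)$ raises Milnor degree by $b+1$.

When evaluated on a cycle, this proof and that of Lemma 3.1 use $\theta$ only in Milnor degrees $0$ and $1$. They therefore apply to Kresch operations. ∎

Take $S=\mathbb A^2$ with coordinates $x,y$. By (4), $H_y(\delta_x)$ is a homotopy between $\delta_x\delta_y$ and $\delta_y\delta_x$. For a variety $V$ on which $xy\ne0$, its value on $[V]$ is the part of $\partial\{x,y\}$ supported on $x=y=0$:
$$H_y(\delta_x)[V]=\sum_P\nu_*\Bigl((-1)^{\operatorname{ord}_Px\cdot\operatorname{ord}_Py}\,y^{\operatorname{ord}_Px}/x^{\operatorname{ord}_Py}\Bigr)\Big|_P .\tag{5}$$
This is Kresch's $\omega$ with the signs of the tame symbol, which do not affect its boundary. If $xy=0$ on $V$, the value is zero.

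## 4. Proof of Theorem B

The maps $\Phi_g$ are chain maps, and $\Phi_{g'g}=\Phi_{g'}\Phi_g$.

**Step 1: if $g$ is étale, then $\Phi_g$ is an isomorphism.** For an $S$-scheme $X$, the graph $\Gamma:X\to X\times_BS$ is an open immersion. So is its base change $j:X\times_ST\to X\times_BT$. For $\psi\in\operatorname{Op}(T/B)$, put $(\Psi\psi)_X=j^*\psi_X$. By (N2),
$$(\Psi\Phi_g\theta)_X=j^*\theta_{X\times_BS}\,g^*=\theta_X\,\Gamma^*g^*=\theta_X .$$
For a $B$-scheme $Y$, similarly,
$$(\Phi_g\Psi\psi)_Y=j^*\psi_{Y\times_BS}\,g^*=j^*g^*\psi_Y=\psi_Y .$$

**Step 2: the theorem holds for $S=B\times\mathbb A^1$.** Let $t$ be the coordinate, and let $t_X$ be its pullback to an $S$-scheme $X$. Regard
$$\widetilde X=X\times_BS=X\times\mathbb A^1$$
as an $S$-scheme through the factor $S$, and let $\pi:\widetilde X\to X$ be the projection.

The function $z=t-t_X$ on $\widetilde X$ cuts out the graph, which is isomorphic to $X$ over $S$. On $\widetilde X_T=X\times_BT$, it cuts out $X\times_ST$. Define
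$$(\Psi\psi)_X=\delta_z\,\psi_X,\qquad (K\theta)_X=H_z(\theta)\,\pi^*$$
for $\psi\in\operatorname{Op}(T/B)$ and $\theta\in\operatorname{Op}(T/S)$. The pair $(\widetilde X,z)$ is compatible with base change in $X$, so both families are natural. The map $\Psi$ is a chain map because $\delta_z$ is.

For a $B$-scheme $Y$, (N2) and (3) give
$$(\Phi_g\Psi\psi)_Y=\delta_z\,\psi_{Y\times\mathbb A^1}\,g^*=\delta_z\,g^*\psi_Y=\psi_Y .$$
In the other direction, (3) and (4) give
$$(\theta-\Psi\Phi_g\theta)_X=(\theta_X\delta_z-\delta_z\theta_{\widetilde X})\pi^*=(DK\theta+KD\theta)_X .$$
Thus $\Phi_g$ is a split surjection and a chain homotopy equivalence.

**Step 3: the general case.** Use Noetherian induction on $T$. If $T\ne\emptyset$, choose a nonempty open $U\subset T$ that maps into an open $S^\circ\subset S$ admitting an étale $B$-morphism to $\mathbb A^n_B$.

By Steps 1 and 2, the map $\operatorname{Op}(U/S^\circ)\to\operatorname{Op}(U/B)$ is a surjective quasi-isomorphism. By Step 1, $\operatorname{Op}(U/S^\circ)\cong\operatorname{Op}(U/S)$. So the theorem holds for $U$. It holds for $Z=T\setminus U$ by induction. Since $\Phi_g$ is compatible with (2), the snake lemma and the five lemma give it for $T$.

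**Step 4: the case $B=\operatorname{Spec}k$.** By (N3), every $\psi\in\operatorname{Op}(T/k)$ satisfies $\psi(\alpha)=\psi(1)\times\alpha$. Conversely, every chain $\gamma$ on $T$ defines an operation $\gamma\times(-)$, whose differential is $\partial\gamma\times(-)$. Hence $\operatorname{Op}(T/k)\cong C(T)$, and $\Phi_g$ becomes evaluation at $[S]$. ∎

**Corollary 4.1.**

1. *Let $S$ be smooth, and let $\theta,\theta'\in\operatorname{Op}_{a,0}(T/S)$ be closed. Every rational equivalence $w$ between $\theta[S]$ and $\theta'[S]$ extends to a homotopy $h$ with $h[S]=w$. It is unique up to a $D$-boundary.*
2. *Every homotopy between $\delta_x\delta_y$ and $\delta_y\delta_x$ in $\operatorname{Op}(0/\mathbb A^2)$ agrees on all cycles with $H_y(\delta_x)$, that is, with (5).*
3. *Label the vertices of the permutohedron by the $n!$ composites of $\delta_{x_1},\dots,\delta_{x_n}$. Label its edges by the homotopies given by (4) for exchanging adjacent factors. This labelling extends to operations $h_F\in\operatorname{Op}_{m-n,m}(0/\mathbb A^n)$, for all oriented $m$-faces $F$, such that*
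$$Dh_F=\sum_{F'}[F:F']\,h_{F'},$$
*where $[F:F']$ are the incidence numbers. The extension is unique up to chain homotopy.*

*Proof.* (1) Choose $h_0$ with $h_0[S]=w$. Then $\theta-\theta'-Dh_0$ is closed and lies in the kernel of evaluation, which is acyclic. So it equals $Dh_1$ with $h_1[S]=0$, and we take $h=h_0+h_1$. Acyclicity of the kernel also gives uniqueness.

For the other two parts, Theorem B gives
$$H_{m-n,m}\operatorname{Op}(0/\mathbb A^n)=C_{m,m}(\operatorname{Spec}k)=0\qquad(m\ge1).\tag{6}$$

(2) By (6), two homotopies differ by $D\kappa$ for some $\kappa\in\operatorname{Op}_{0,2}(0/\mathbb A^2)$. Let $V$ be a $d$-dimensional variety over $\mathbb A^2$, with fibre $V_0$ over the origin. Then $(D\kappa)[V]=\partial\kappa[V]$, and $\kappa[V]\in C_{d,2}(V_0)$. If $V_0\ne V$, this group is zero. If $V_0=V$, then (N3) gives $\kappa[V]=c\times[V]$ with $c\in K^M_2(k)$, and this has zero boundary.

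(3) Suppose the $h_{F'}$ are defined in dimensions below $m$, where $m\ge2$. The required value of $Dh_F$ is closed, so it is a boundary by (6). The same induction constructs a chain homotopy between two extensions. ∎

## 5. Gysin maps

In this section the field and the schemes are arbitrary.

**Lemma 5.1.** *For a vector bundle $\pi:E\to T$, the map $\pi^*:\operatorname{Op}(T/S)\to\operatorname{Op}(E/S)$ is a quasi-isomorphism.*

*Proof.* By (2) and Noetherian induction we may assume that $E$ is trivial, and then that $E=T\times\mathbb A^1$. For any scheme $Y$, Rost [Ro, (9.1)] gives two maps on $C(Y\times\mathbb A^1_t)$.

* The map $\varepsilon$ restricts to $t\ne0$, multiplies by $\{-1/t\}$, and takes the boundary along $Y\times\{\infty\}$ in $Y\times\mathbb P^1$.
* The map $G$ pulls back to the locus $t'\neq t$ in $Y\times\mathbb A^1_{t'}\times\mathbb A^1_t$ and multiplies by $\{t'-t\}$. It then extends by zero to $Y\times\mathbb A^1_{t'}\times\mathbb P^1_t$ and pushes forward to $Y\times\mathbb A^1_{t'}$.

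The map $\varepsilon$ is a chain map, and
$$\varepsilon\pi^*=\mathrm{id},\qquad\partial G+G\partial=\mathrm{id}-\pi^*\varepsilon .$$
The last two terms are the residues along $t=t'$ and $t=\infty$. By §2, both maps commute with proper pushforward, flat pullback and external products in $Y$. Composing operations with them proves the lemma. ∎

**Proposition 5.2.** *Let $i:Z\to S$ be a regular embedding of codimension $c$. There is a closed operation $i^!\in\operatorname{Op}_{-c,0}(Z/S)$ that induces Fulton's refined Gysin map. Over any $S$-scheme $S'$, it satisfies*

* *$\theta\,i^!\sim i^!\theta$ for every closed operation $\theta$;*
* *$\theta\,i^!\approx i^!\theta$ for every Kresch operation $\theta$.*

*Proof.* Let $\pi:N\to Z$ be the normal bundle. Let $M\to S\times\mathbb A^1_t$ be the deformation space, so that $M=N\sqcup(S\times\mathbb G_m)$. With $q:S\times\mathbb G_m\to S$ the projection, put
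$$\sigma=\partial^{S\times\mathbb G_m}_N\,\{t\}\,q^*\in\operatorname{Op}_{0,0}(N/S).$$
This operation is closed, and it sends $[V]$ to the cycle of the normal cone of $V_Z$ in $V$. By Lemma 5.1 there is a closed $i^!$ with $\pi^*i^!\sim\sigma$. It induces the refined Gysin map by the definition in [F, §6.2].

For an $S'$-scheme $X$, apply Lemma 3.2 to $t$ on $X\times_SM$. Every term of that identity factors through restriction to $X\times\mathbb G_m$. Since $\theta$ commutes with $q^*$, we get $\theta\sigma\sim\sigma\theta$ for closed $\theta$. Hence
$$\pi^*\theta\,i^!=\theta\,\pi^*i^!\sim\theta\sigma\sim\sigma\theta\sim\pi^*i^!\theta .$$
For a Kresch operation, the same argument gives these relations with $\approx$ in place of $\sim$.

Finally, apply Theorem B to $Z\to N\to Z$, the first map being the zero section. It gives a closed $\eta\in\operatorname{Op}(Z/N)$ with $\eta\pi^*=\mathrm{id}$. Composing with $\eta$ preserves both $\sim$ and $\approx$, and removes $\pi^*$. ∎

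## 6. Proof of Theorem A

A Kresch operation induces maps on Chow groups that commute with proper pushforward and flat pullback. By Proposition 5.2 they also commute with refined Gysin maps. They therefore form a bivariant class, and the map in Theorem A is well defined.

### Smooth bases

We may treat the components of $S$ separately.

*Surjectivity.* Let $c$ be a bivariant class. By Theorem B there is a closed operation $\theta$ such that $\theta[S]$ represents $c\cap[S]$. A bivariant class over a smooth base is determined by its value on $[S]$ [F, Props. 17.3.1 and 17.4.2]. So $\theta$ induces $c$.

*Injectivity.* Let $\theta$ be a Kresch operation that induces zero, and write $\theta[S]=\partial w$. Let $\Delta:S\to S\times S$ be the diagonal. The closed operation $\alpha\mapsto\Delta^!([S]\times\alpha)$ preserves the class of $[S]$. By Theorem B it is homotopic to the identity.

Regard $S\times X$ as an $S$-scheme through the first factor. Proposition 5.2 and (N3) give, naturally in the cycle $\alpha$,
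$$\theta\alpha\approx\theta\,\Delta^!([S]\times\alpha)\approx\Delta^!\,\theta([S]\times\alpha)=\Delta^!(\partial w\times\alpha)=\partial\,\Delta^!(w\times\alpha).$$
Hence $\theta\approx0$.

### Arbitrary bases in characteristic zero

By Hironaka's theorem and Noetherian induction, there is a proper map $\rho:\widetilde S\to S$ with the following properties. The scheme $\widetilde S$ is a disjoint union of smooth varieties. There is a finite partition of $S$ into reduced locally closed subschemes $L_i$, over which $\rho$ has sections $s_i$. Put
$$s=\sum_i e_{s_i(L_i)}\,p_{L_i}\in\operatorname{Op}_{0,0}(\widetilde S/S).$$
Then $\rho_*s=\mathrm{id}$, although $s$ need not be closed.

*Injectivity.* If $\theta$ induces zero, so does its base change to $\widetilde S$. By the smooth case, $\theta=\theta\rho_*s=\rho_*\theta s\approx0$.

*Surjectivity.* Given $c$, choose a closed operation $\tilde\theta$ over $\widetilde S$ inducing $\rho^*c$. Let $Q=\widetilde S\times_S\widetilde S$, with structure map $\varpi:Q\to S$. The two base changes $\tilde\theta_1,\tilde\theta_2$ to $Q$ induce the same bivariant class. By injectivity over $Q$, there is a natural $h$ with
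$$\partial h=\tilde\theta_1-\tilde\theta_2\quad\text{on cycles.}$$
The right side vanishes on cycles lying over the diagonal of $Q$. Replace $h$ by $h\,e_Up_U$, where $U$ is the complement of the diagonal. Then $h$ also vanishes on those cycles.

Let $\beta$ be a cycle on $X_{\widetilde S}$. The cycle $s\beta$ on $X_Q$ has pushforwards $\beta$ and $s\rho_*\beta$ under the two projections. Therefore
$$\partial\,\varpi_*h\,s\beta=\rho_*\tilde\theta\beta-\rho_*\tilde\theta\,s\rho_*\beta .\tag{7}$$
For a cycle $\alpha$ and a rational equivalence $w$ on $X$, define
$$\theta\alpha=\rho_*\tilde\theta\,s\alpha,\qquad \theta w=\rho_*\tilde\theta\,sw-\varpi_*h\,s\,\partial\,sw .$$
Taking $\beta=\partial sw$ in (7), so that $\rho_*\beta=\partial w$, gives $\partial\theta w=\theta\partial w$.

Properties (N1) and (N2) hold for each map in these formulas. So does (N3) when the second factor is a cycle. The remaining case of (N3) is $w=\alpha\times w'$, with $\alpha$ a cycle and $w'$ a rational equivalence. The correction term is then $\varpi_*h(ss\alpha)\times\partial w'$. It vanishes because $ss\alpha$ lies over the diagonal. Thus $\theta$ is a Kresch operation.

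On Chow groups, $\theta\alpha=\rho_*(c\cap s\alpha)=c\cap\alpha$. ∎

## 7. Proof of Theorem C

Put $F(S)=\operatorname{Op}(S/S)$. This is a presheaf of complexes with $F(\emptyset)=0$. We first prove two descent properties, both valid in any characteristic.

**Nisnevich squares.** Let $U\subset S$ be open, with reduced complement $Z$. Let $g:V\to S$ be étale and an isomorphism over $Z$. By (2) and Step 1 of §4, the restrictions $F(S)\to F(U)$ and $F(V)\to F(V_U)$ are surjective. Their kernels are $\operatorname{Op}(Z/S)$ and $\operatorname{Op}(Z/V)$.

By (N2), the base change map between these kernels, followed by the isomorphism $\Phi_g$, is the identity. It is therefore an isomorphism, and $F$ takes the square to a homotopy cartesian square.

**Abstract blow-ups.** Let $\rho:S'\to S$ be proper and an isomorphism outside a closed subscheme $Z$. Put $Z'=\rho^{-1}(Z)$. We claim that
$$0\to F(S)\to F(S')\oplus F(Z)\to F(Z')\to0\tag{8}$$
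is exact.

For every $S$-scheme $X$, separating the points over $Z$ from the others shows that $C(X)$ is the pushout of the pushforward maps
$$C(X_{S'})\longleftarrow C(X_{Z'})\longrightarrow C(X_Z).$$
With (N1), this gives injectivity in (8).

Suppose $\theta'\in F(S')$ and $\theta''\in F(Z)$ agree over $Z'$. By (N1), they induce an endomorphism $\theta_X$ of the pushout. This family is natural, because the diagram is compatible with pushforward, pullback and products. It restricts to $\theta''$ over $Z$. If $X$ is an $S'$-scheme, its graph $\Gamma:X\to X_{S'}$ is a closed immersion over $S'$, so
$$\theta_X=\rho_*\theta'\,\Gamma_*=\theta'_X .$$
This proves exactness in the middle. Finally, any $\psi\in F(Z')$ is the restriction of $e_{Z'}\psi\,p_{Z'}\in F(S')$. So (8) is exact.

**Comparison with cdh cohomology.** By Voevodsky's descent criterion, a presheaf of complexes that vanishes on $\emptyset$ and makes these two kinds of squares homotopy cartesian computes its own cdh hypercohomology ([Vo]; see [CHSW, §3]). This applies to each summand $F(q)$ of $F$, where
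$$F(q)^p(S)=\operatorname{Op}_{-p,\,q-p}(S/S).$$
By (N1), an operation in $F(S)$ cannot raise dimension. So $F(q)^p=0$ for $p<0$.

Multiplication by symbols gives a map of presheaves of complexes $K^M_q(\mathcal O(-))\to F(q)$, with the source in degree $0$. On smooth schemes, Theorem B identifies $F(q)$ up to quasi-isomorphism with the Gersten complex of weight $q$, compatibly with restriction to open subsets.

Now assume $\operatorname{char}k=0$. By Kerz [Ke], the Gersten complex of a local ring of a smooth $k$-scheme resolves its Milnor $K$-group. So our map is a quasi-isomorphism on Zariski stalks of smooth schemes. Every scheme has a cdh cover by smooth schemes, so the map is a cdh-local quasi-isomorphism. Hence
$$F(q)(S)\simeq R\Gamma(S_{\rm cdh},\mathcal K^M_q),$$
functorially in $S$. This is the first assertion.

For the second, (2) identifies $\operatorname{Op}(T/P)$ with the homotopy fibre of $F(P)\to F(P\setminus T)$. Now apply Theorem B to $P\to S$. ∎

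**Example.** Smoothness of $S$ cannot be dropped from the evaluation statement of Theorem B. Let $k\neq\mathbb F_2$, and let $S$ be $\mathbb P^1$ with $0$ and $\infty$ identified. By (8), the kernel of
$$H^1(F(1)(S))\to H^1(F(1)(\mathbb P^1))$$
is $(k^*\times k^*)/k^*\cong k^*$. Every cycle on an $S$-scheme lifts to its base change to $\mathbb P^1$, so these classes act as zero on all Chow groups. In particular, evaluation at $[S]$ is not injective on homology.

## 8. Equivariance without smoothness

As in [Kr, §3], the question is local, so we work with affine schemes. Let $Y=\operatorname{Spec}A$, and let $I_1,\dots,I_n\subset A$ be arbitrary ideals. Put
$$R_i=A[t_i,t_i^{-1}I_i]\subset A[t_i^{\pm1}],\qquad R=R_1\otimes_A\cdots\otimes_AR_n,\qquad M=\operatorname{Spec}R .$$
The fibre of $M\to\mathbb A^n$ over the origin is $M_0=C_1\times_Y\cdots\times_YC_n$, where $C_i$ is the normal cone of $V(I_i)$.

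Call a $k$-derivation $\xi$ of $A$ **$j$-admissible** if there is a $k$-algebra homomorphism
$$\varphi=\sum_{m\ge0}\tau^m\varphi_m:A\to A[[\tau]]$$
with $\varphi_0=\mathrm{id}$, $\varphi_1=\xi$, and $\varphi_m(I_i)\subset I_i$ for all $m$ and all $i\ne j$. These are logarithmically integrable derivations, as in [NM]. In characteristic zero one can take $\varphi=\exp(\tau\xi)$, so the condition is just $\xi(I_i)\subset I_i$ for $i\neq j$.

Such a derivation defines an action $\mu:\mathbb G_a\times M_0\to M_0$. It is trivial on $C_i$ for $i\ne j$, and on $C_j$ it is the translation
$$f/t_j\mapsto f/t_j+\lambda\,\xi(f)\qquad(f\in I_j).$$
The proof below shows that this is well defined.

**Theorem D.** *Let $\gamma$ assign to every $\mathbb A^n$-scheme $X$ a chain $\gamma(X)\in C(X_0)$, compatibly with smooth pullback. For example, take $\gamma(X)=\theta[X]$ for any $\theta\in\operatorname{Op}(0/\mathbb A^n)$. Then $\gamma(M)$ is invariant under every $j$-admissible derivation, for every $j$:*
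$$\mu^*\gamma(M)=\mathrm{pr}^*\gamma(M).$$

For $n=2$, this applies to Kresch's form of Vistoli's equivalence. Suppose $Y$ and $V(I_1)$ are smooth, and choose local étale coordinates with $I_1=(z_1,\dots,z_c)$. Taylor expansion shows that $\partial/\partial z_l$ is $2$-admissible for $l>c$. These derivations frame the tangent bundle of $V(I_1)$, so we recover Kresch's equivariance theorem. In general, Theorem D also applies to all the chains $h_F[M]$ of Corollary 4.1.

*Proof.* Kresch extends the action to the deformation space by translating in affine space. We extend it formally and then use Artin approximation.

**A formal automorphism.** Put $R'=R[\lambda]$ and $N=\operatorname{Spec}R'$. Let $\widehat R'$ be the $t_j$-adic completion. Extend $\varphi$ to each $A[t_i^{\pm1}]$ by fixing $t_i$.

For $i\ne j$, the extension maps $R_i$ into $R_i[[\tau]]$. Substituting $\tau=\lambda t_j$ gives a homomorphism $R_i\to\widehat R'$. For $i=j$, the same substitution gives
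$$f/t_j\mapsto f/t_j+\sum_{m\ge1}\lambda^mt_j^{m-1}\varphi_m(f)\qquad(f\in I_j).$$
So it maps $R_j$ into the series in $R_j[[\lambda]]$ whose coefficients tend $t_j$-adically to zero. This gives a homomorphism $R_j\to\widehat R'$.

These homomorphisms agree on $A$. They therefore define an endomorphism $\phi$ of $\widehat R'$ that fixes $\lambda,t_1,\dots,t_n$. Modulo $t_j$, it is the translation displayed above, whose inverse is translation by $-\lambda$. By completeness $\phi$ is surjective, and since $\widehat R'$ is Noetherian it is an automorphism.

Let $\phi_0$ be the induced automorphism of $N_0=\mathbb G_a\times M_0$. We have $\mu=\mathrm{pr}\circ\phi_0$ and $\gamma(N)=\mathrm{pr}^*\gamma(M)$. It remains to prove that $\phi_0^*\gamma(N)=\gamma(N)$.

**Approximation.** Fix any point $x\in N_0$, not necessarily closed. Choose a presentation
$$R'=k[t_1,\dots,t_n][y_1,\dots,y_e]/(f_1,\dots,f_m).$$
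Write $\phi(y_l)=b_l+t_j\hat z_l$, with $b_l\in R'$ and $\hat z_l\in\widehat R'$. Then $\hat z$ solves the polynomial system $f(b+t_jz)=0$ in $\widehat{\mathcal O}_{N,x}$.

Artin approximation holds for the henselization of a finite type $k$-algebra at any prime [Ar, Thm. 1.10]. It gives an étale neighbourhood $u:(N',x')\to(N,x)$ with $k(x')=k(x)$, and a solution $z$ on $N'$ congruent to $\hat z$ modulo $\mathfrak m_x^2$. The formula $y_l\mapsto b_l+t_jz_l$ defines an $\mathbb A^n$-morphism $v:N'\to N$. On the fibres over the origin, $v_0=\phi_0u_0$.

On complete local rings, $v$ agrees modulo $\mathfrak m^2$ with the isomorphism induced by $\phi$. A local endomorphism of a complete Noetherian local ring that is the identity modulo $\mathfrak m^2$ is surjective, hence bijective. So $v$ is étale at $x'$, and we shrink $N'$ to make it étale. Then
$$u_0^*\phi_0^*\gamma(N)=v_0^*\gamma(N)=\gamma(N')=u_0^*\gamma(N).$$
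Since $k(x')=k(x)$, the chains $\phi_0^*\gamma(N)$ and $\gamma(N)$ have the same coefficient at $x$. As $x$ was arbitrary, they are equal. ∎
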